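\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\duality}[2]{\langle #1, #2\rangle}
\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\Res}{\mathcal{R}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{setting}[definition]{Setting}
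\numberwithin{equation}{section}

\begin{document}

\title[The anti-maximum principle implies the maximum principle]{For dissipative operators the uniform anti-maximum principle implies the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the uniform anti-maximum principle for real generators of quasi-contractive semigroups with compact resolvent on arbitrary Banach lattices. If the resolvent is negative at a single point, then it is bounded above and below by rank-$1$ operators. In the irreducible case, the strong uniform anti-maximum principle and the strong uniform maximum principle both follow. No smoothing condition and no kernel estimate is assumed.

For operators associated with forms, the anti-maximum principle turns out to be equivalent to an embedding of the form domain. This decides its validity for coercive variational problems of every order: in dimension $n$, a problem of order $2m$ with $k$ Dirichlet conditions satisfies it at a simple eigenvalue with positive eigenfunctions if and only if $n<2(m-k)$ and these eigenfunctions vanish exactly to order $k$ at the boundary. For the Dirichlet problem it fails on every bounded open set.
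\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Two sign principles}

Let $A$ be a linear operator on a function space, let $\lambda_0$ be an isolated real eigenvalue of $A$, and consider the equation
\[
	(\mu-A)w=f .
\]
The \emph{uniform maximum principle} holds at $\lambda_0$ if there is a right neighbourhood of $\lambda_0$ on which $f\ge0$ always gives $w\ge0$. The \emph{uniform anti-maximum principle} holds if there is a left neighbourhood on which $f\ge0$ always gives $w\le0$.

The first principle is common, while the second one is rare. Cl\'ement and Peletier \cite{CP} observed that the Neumann Laplacian on an interval satisfies it, but that it is lost under Dirichlet conditions and in higher dimensions. General sufficient conditions were found by Tak\'a\v{c} \cite{Takac}, by Cl\'ement and Sweers \cite{CS1,CS2}, and by Arora and Gl\"uck \cite{AG}. Necessary conditions have been harder to obtain. The known ones, in \cite{GS} and \cite[Theorem~5.3]{AG}, start from a positive Green function, or at least from a lower bound for it. Such information is seldom available for operators of higher order.

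We show that for dissipative operators this information is not needed, since it follows from the anti-maximum principle itself.

\subsection*{Notation}

Let $E\ne\{0\}$ be a complex Banach lattice with real part $E_\bbR$ and positive cone $E_+$; see \cite{MN,Schaefer} for background. We follow the notation of \cite{AG}. An operator is \emph{real} if it commutes with complex conjugation. For real vectors or operators, $x\preceq y$ and $y\succeq x$ mean that $x\le cy$ for some $c>0$. The principal ideal generated by $u\in E_+$ is $E_u:=\{x\in E:\modulus{x}\preceq u\}$, and $u$ is a \emph{quasi-interior point} if $E_u$ is dense. A functional $\varphi\in E'_+$ is \emph{strictly positive} if it vanishes at no point of $E_+\setminus\{0\}$.

We write $(u\otimes\varphi)f:=\duality{\varphi}{f}u$, and we call a real bounded operator $S$ \emph{dominated by $u\otimes\varphi$} if
\[
	-u\otimes\varphi\preceq S\preceq u\otimes\varphi .
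\]
On $L^2$ this says that $S$ has a kernel whose modulus is at most $c\,u(x)\varphi(y)$. Finally, $\Res(\mu,A):=(\mu-A)^{-1}$ for $\mu$ in the resolvent set $\rho(A)$, and $s(A)$ is the spectral bound.

\subsection*{Assumptions}

Each result will say which of the following conditions it uses.

\begin{setting}\label{sett:general}
Let $A:E\supseteq\dom{A}\to E$ be a closed, densely defined, real linear operator.
\begin{enumerate}[\upshape (a)]
\item \emph{Dissipativity assumption:} $A$ generates a $C_0$-semigroup, and there is $\omega\in\bbR$ such that $\norm{e^{tA}}\le e^{\omega t}$ for all $t\ge0$.
\item \emph{Compactness assumption:} $A$ has compact resolvent.
\item \emph{Spectral assumption:} There is $\lambda_0\in\bbR$ such that $\ker(\lambda_0-A)$ is spanned by a quasi-interior point $v$ and $\ker(\lambda_0-A')$ contains a strictly positive functional $\psi$.
\end{enumerate}
\end{setting}

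The dissipativity assumption involves no positivity. It holds for every operator on $L^2$ that is associated with a closed sectorial form, and for every skew-adjoint operator. The norm may also be replaced by an equivalent lattice norm. Thus the assumption covers all positive semigroups: use the norm $\sup_{t\ge0}e^{-\omega t}\norm{e^{tA}\modulus{f}}$ for large $\omega$.

\subsection*{Main result}

\begin{theorem}\label{thm:main}
Let the dissipativity and the compactness assumption hold in Setting~\ref{sett:general}.
\begin{enumerate}[\upshape (a)]
\item Suppose that $\Res(\mu_0,A)\le0$ for one real $\mu_0\in\rho(A)$. Then there are a quasi-interior point $u\in\dom{A}$ and a strictly positive $\varphi\in\dom{A'}$ such that
\[
	-u\otimes\varphi\preceq\Res(\mu,A)\preceq u\otimes\varphi
	\qquad\text{for all real }\mu\in\rho(A).
\]
If $-\Res(\mu_0,A)$ is irreducible, then the spectral assumption holds.

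\item If the spectral assumption holds, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\Res(\mu_0,A)\le0$ for one real $\mu_0\in\rho(A)$.
\item $\Res(\mu_0,A)\preceq v\otimes\psi$ for one real $\mu_0\in\rho(A)$.
\item $-v\otimes\psi\preceq\Res(\mu,A)\preceq v\otimes\psi$ for all real $\mu\in\rho(A)$.
\item Both uniform principles hold in their strong form: for all sufficiently small $\delta>0$,
\[
	\Res(\lambda_0-\delta,A)\preceq-v\otimes\psi
	\qquad\text{and}\qquad
	\Res(\lambda_0+\delta,A)\succeq v\otimes\psi .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof has two steps. In Section~\ref{sec:smoothing} we show that a negative resolvent is bounded below in norm on the image of the positive cone. By compactness, this forces $\dom{A}$ and $\dom{A'}$ into principal ideals. In Section~\ref{sec:lower} we show that an upper kernel estimate implies a lower one. Although this is a statement about real operators, we prove it by testing dissipativity on a complex vector.

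\subsection*{Consequences for differential operators}

Let $A$ be associated with a form, not necessarily symmetric, whose domain $V$ embeds compactly into $L^2$. Then (i)--(iv) are equivalent to
\[
	V\subseteq E_v\cap E_\psi
\]
(Theorem~\ref{thm:forms}). Even without the spectral assumption, no resolvent of $A$ can be negative unless the positive cone of $V$ has an interior point. This obstruction does not depend on the coefficients of the operator.

It follows that no coercive Dirichlet problem, of any order and on any bounded open set, satisfies a uniform anti-maximum principle (Theorem~\ref{thm:rough}). For problems of order $2m$ on smooth domains in $\bbR^n$, with general boundary conditions of which exactly the first $k$ are Dirichlet conditions, assertions (i)--(iv) hold if and only if
\begin{equation}\label{eq:criterion}
	n<2(m-k),\qquad v\succeq d^k,\qquad\psi\succeq d^k,
\end{equation}
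where $d$ is the distance to the boundary (Theorem~\ref{thm:smooth}). For self-adjoint operators and $\lambda_0=s(A)$ we also determine the exact interval on which the resolvent is negative, and we show that it is positive on the reflected interval (Theorem~\ref{thm:interval}).

\subsection*{Related literature}

The closest work is that of Arora and Gl\"uck \cite{AG}, which builds on the theory of eventual positivity \cite{DGK}. The framework of rank-$1$ estimates is theirs, and so is the implication (iii)~$\Rightarrow$~(iv); see \cite[Theorem~1.2]{AG} and its precursor \cite[Theorem~5.2]{Takac}. Their characterization \cite[Theorem~5.3]{AG} does not require dissipativity. Instead it assumes that domains of powers of $A$ and $A'$ lie in principal ideals, and that $\Res(\mu_1,A)\succeq-v\otimes\psi$ for some $\mu_1>\lambda_0$. In Theorem~\ref{thm:main} both properties are conclusions. The later paper \cite{AG2} characterizes when the two \emph{individual} principles hold simultaneously.

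At the end of \cite[Section~4]{AG} it is asked whether a one-sided estimate at one point extends to all real points of $\rho(A)$. For dissipative operators, the answer is positive for upper estimates by (ii)~$\Rightarrow$~(iii), and negative for lower estimates by Example~\ref{ex:lower}.

For symmetric forms, the sufficiency of $V\subseteq E_v$ follows from \cite[Proposition~4.3]{AG}. Sufficient conditions of the type \eqref{eq:criterion} are due to Cl\'ement and Sweers \cite{CS1,CS2}; see also \cite{CMO} for constant eigenfunctions. Grunau and Sweers \cite{GS} proved that the bound on the dimension is necessary for certain iterated Dirichlet problems, such as powers of polyharmonic operators on a ball. They used sharp estimates of the positive Green function. Our contribution to \eqref{eq:criterion} is its necessity for all coercive variational problems.

For second-order problems, the interval of uniformity was described variationally in \cite{ACG,GGP}; see \cite{Bobkov} for a recent account. A similar quantity was used by Hang and Yang \cite{HY} for the Paneitz operator on three-manifolds. Theorem~\ref{thm:interval} extends these ideas to arbitrary symmetric forms.

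\subsection*{Notes on the assumptions}

Dissipativity cannot be replaced by the assumption that $A$ generates an analytic semigroup, and compactness cannot be omitted. In either case the anti-maximum principle can hold while the maximum principle fails (Examples~\ref{ex:analytic} and~\ref{ex:noncompact}). Accordingly, we make no claim about boundary value problems that violate the dissipativity assumption. The maximum principle does not imply the anti-maximum principle, as the Dirichlet Laplacian shows.

\section{Rank-$1$ estimates and dissipativity on Banach lattices}

We collect two tools. The first is a quantitative form of \cite[Proposition~2.5]{AG}.

\begin{lemma}\label{lem:product}
Let $u\in E_+$ and $\varphi\in E'_+$. Let $S_1,S,S_2$ be real bounded operators on $E$ such that
\[
	\norm{S_1f}\le c_1\duality{\varphi}{f}\quad(f\in E_+),
	\qquad
	\modulus{S_2g}\le c_2\norm{g}\,u\quad(g\in E_\bbR).
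\]
Then $\pm S_2SS_1\le c_1c_2\norm{S}\,u\otimes\varphi$. Every operator dominated by $u\otimes\varphi$ satisfies both the condition on $S_1$ and the condition on $S_2$.
\end{lemma}

\begin{proof}
For the first claim take $g=SS_1f$. If $\pm S_0\le c\,u\otimes\varphi$, then $\modulus{S_0g}\le c\duality{\varphi}{\modulus{g}}u$ for real $g$, which gives the second claim.
\end{proof}

The lemma will be applied to the iterated resolvent equation
\begin{equation}\label{eq:resolvent}
	\Res(\mu,A)-\Res(\nu,A)
	=\Res(\nu,A)\big[(\nu-\mu)+(\nu-\mu)^2\Res(\mu,A)\big]\Res(\nu,A).
\end{equation}
The second tool says that a part of the right-hand side which points against the solution may be left out of the resolvent estimate.

\begin{lemma}\label{lem:dissipative}
Let the dissipativity assumption hold with $\omega=0$, and let $t>0$. Then $t\norm{z}\le\norm{y}$ in each of the following situations.
\begin{enumerate}[\upshape (a)]
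\item $B\in\{A,A'\}$, $z\in\dom{B}$, and $(t-B)z=y+f$, where $\modulus{z+sf}\le\modulus{z}$ for some $s>0$.
\item $0\le z\in\dom{A}$ and $(t-A)z=y-f$, where $f\ge0$.
\item $0\le z\in\dom{A'}$ and $(t-A')z=y-f$, where $0\le f\le\varphi$ for some $\varphi\in\dom{A'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\norm{\Res(\lambda,B)}\le1/\lambda$ for $\lambda>0$, and
\[
	(t+s^{-1}-B)z=y+s^{-1}(z+sf).
\]
Hence $(t+s^{-1})\norm{z}\le\norm{y}+s^{-1}\norm{z}$.

(b) Choose $j\in E'_+$ of norm $1$ with $\duality{j}{z}=\norm{z}$. Then $\duality{j}{e^{sA}z}\le\duality{j}{z}$ for all $s\ge0$, so $\duality{j}{Az}\le0$. Thus $t\norm{z}\le\duality{j}{y-f}\le\norm{y}$.

(c) For $\varepsilon>0$ put $z_\varepsilon:=z+\varepsilon\varphi$. Then $0\le z_\varepsilon-\varepsilon f\le z_\varepsilon$, so (a) gives $t\norm{z_\varepsilon}\le\norm{y+\varepsilon(t-A')\varphi}$. Let $\varepsilon\downarrow0$.
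\end{proof}

\section{Automatic smoothing}\label{sec:smoothing}

Throughout this section the dissipativity assumption holds with $\omega=0$. In order to treat both parts of Theorem~\ref{thm:main} at once, we assume that
\begin{equation}\label{eq:upper}
	\Res(\mu_0,A)\le u_0\otimes\varphi_0
\end{equation}
for a real $\mu_0\in\rho(A)$, where $0\le u_0\in\dom{A}$ and $0\le\varphi_0\in\dom{A'}$ are either both zero or both non-zero. Define
\[
	T:=2\,u_0\otimes\varphi_0-\Res(\mu_0,A).
\]
Then $TE\subseteq\dom{A}$ and $T'E'\subseteq\dom{A'}$, and
\begin{equation}\label{eq:T}
	0\le u_0\otimes\varphi_0\le T,\qquad\pm\Res(\mu_0,A)\le T .
\end{equation}
We have
\[
	ATf-f=\mu_0Tf+2\duality{\varphi_0}{f}(A-\mu_0)u_0,
\]
and $\duality{\varphi_0}{f}\norm{u_0}\le\norm{Tf}$ for $f\ge0$. The same computation applies to the dual operators. So there is $c>0$ such that
\begin{equation}\label{eq:c}
	\norm{ATf-f}\le c\norm{Tf}\quad(f\in E_+),
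	\qquad
	\norm{A'T'f-f}\le c\norm{T'f}\quad(f\in E'_+).
\end{equation}
In particular, neither $T$ nor $T'$ annihilates a non-zero positive vector.

\begin{lemma}\label{lem:reverse}
For all $f\in E_+$ we have
\[
	\norm{Tf}\le4c\norm{T^2f}.
\]
Likewise, $\norm{T'f}\le4c\norm{(T')^2f}$ whenever $0\le f\le\varphi$ for some $\varphi\in\dom{A'}$.
\end{lemma}

\begin{proof}
Put $w:=Tf$, $t:=2c$, and
\[
	z:=T(f+tw)=w+tTw\ge w\ge0 .
\]
By \eqref{eq:c}, $Az=f+tw+r$ with $\norm{r}\le c\norm{z}$. Therefore
\[
	(t-A)z=(t^2Tw-r)-f,
\]
and Lemma~\ref{lem:dissipative}(b) yields $2c\norm{z}\le4c^2\norm{Tw}+c\norm{z}$. So $\norm{w}\le\norm{z}\le4c\norm{Tw}$. The dual estimate follows in the same way from Lemma~\ref{lem:dissipative}(c).
\end{proof}

For a compact operator $T$, such a reverse inequality is very restrictive.

\begin{theorem}\label{thm:smoothing}
Suppose in addition that the compactness assumption holds. Then there are a quasi-interior point $u\in\dom{A}$ and a strictly positive $\varphi\in\dom{A'}$ such that:
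\begin{enumerate}[\upshape (a)]
\item $\dom{A}\subseteq E_u$ and $\Res(\mu_0,A)\preceq u\otimes\varphi$.
\item $\Res(\mu,A)-\Res(\mu_0,A)$ is dominated by $u\otimes\varphi$ for every real $\mu\in\rho(A)$.
\end{enumerate}
If the spectral assumption holds and $u_0,\varphi_0$ are multiples of $v,\psi$, one can take $u=v$ and $\varphi=\psi$.
\end{theorem}

\begin{proof}
\emph{Step 1: The functional.} Since $T$ is compact, the closure $Z$ of
\[
	\big\{T^2f/\norm{Tf}:\ f\in E_+\setminus\{0\}\big\}
\]
is a compact subset of $E_+$. By Lemma~\ref{lem:reverse}, $0\notin Z$. For each $z\in Z$ choose a positive functional whose value at $z$ exceeds $1$. By compactness, a finite sum $\chi$ of these functionals satisfies $\chi\ge1$ on $Z$. With $\varphi:=(T')^2\chi\in\dom{A'}$ we obtain
\begin{equation}\label{eq:smooth1}
	\norm{Tf}\le\duality{\varphi}{f}\qquad(f\in E_+).
\end{equation}
In particular, $\varphi$ is strictly positive.

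\emph{Step 2: The vector.} For the same reasons, the closure $Z'$ of
\[
	\big\{(T')^2f/\norm{T'f}:\ 0\le f\le\varphi,\ f\ne0\big\}
\]
is a compact subset of $E'_+\setminus\{0\}$. So there is $x\in E_+$ with $\duality{z}{x}\ge1$ for all $z\in Z'$. With $u:=T^2x\in\dom{A}$ we obtain
\begin{equation}\label{eq:smooth2}
	\norm{T'f}\le\duality{f}{u}\qquad(0\le f\le\varphi).
\end{equation}
For $g\in E_+$ it follows that
\[
	\big\langle\varphi,(Tg-\norm{g}u)^+\big\rangle
	=\sup_{0\le f\le\varphi}\duality{f}{Tg-\norm{g}u}=0 .
\]
As $\varphi$ is strictly positive, this means that
\begin{equation}\label{eq:smooth3}
	Tg\le\norm{g}\,u\qquad(g\in E_+).
\end{equation}

\emph{Step 3: Conclusion.} By \eqref{eq:T}, \eqref{eq:smooth1} and \eqref{eq:smooth3}, we have $u_0\preceq u$ and $\varphi_0\preceq\varphi$, and $\Res(\mu_0,A)$ satisfies both conditions in Lemma~\ref{lem:product}. This gives (a), and (b) follows from \eqref{eq:resolvent}. The vector $u$ is a quasi-interior point because $\dom{A}$ is dense.

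Under the spectral assumption, $\psi$ has a strictly positive minimum on $Z$, and $v$ has a strictly positive minimum on $Z'$. So $\chi$ and $x$ may be chosen as multiples of $\psi$ and $v$. If $u_0,\varphi_0$ are multiples of $v,\psi$, then $v$ and $\psi$ are eigenvectors of $T$ and $T'$. Hence $u$ and $\varphi$ are positive multiples of $v$ and $\psi$.
\end{proof}

\section{From upper to lower estimates}\label{sec:lower}

The next theorem requires neither compactness nor spectral information.

\begin{theorem}\label{thm:lower}
Let the dissipativity assumption hold with $\omega=0$. Let $0\le u\in\dom{A}$ satisfy $\dom{A}\subseteq E_u$, and let $\varphi\in\dom{A'}$ be strictly positive. Then
\[
	\Res(1,A)\preceq u\otimes\varphi
	\qquad\text{implies}\qquad
	\Res(1,A)\succeq-u\otimes\varphi .
\]
\end{theorem}

The idea is as follows. Suppose that a positive source $h$ produces a very negative response on some set. We place a second source $g$ on this set and multiply $h$ by a small, almost imaginary number. After a small correction, the solution then points against the source wherever the source is non-zero. This contradicts Lemma~\ref{lem:dissipative}(a).

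\begin{proof}
Write $R:=\Res(1,A)$ and rescale $u$ so that $R\le u\otimes\varphi$. Put
\[
	\alpha:=\norm{(1-A)u},\qquad\beta:=\norm{(1-A')\varphi},
\]
and note that $\norm{u}\le\alpha$. Fix $\varepsilon\in(0,1]$ with $2\varepsilon\alpha\beta<1$, and define
\[
	\sigma:=\frac{\varepsilon^2}{16},\qquad
	b:=\sigma+i\frac{\varepsilon}{2},\qquad
	K:=\frac{2}{\sigma}.
\]
We claim that $R\ge-K\,u\otimes\varphi$. Since $E_u\cap E_+$ is dense in $E_+$, it suffices to show that $Rh\ge-Ku$ for each $0\le h\in E_u$ with $\duality{\varphi}{h}=1$.

Assume that this fails for some $h$. Let $g\in E_u$ be the positive multiple of $(-Rh-Ku)^+$ that satisfies $\duality{\varphi}{g}=1$. Set
\[
	f:=g+bh,\qquad z:=Rf-i\varepsilon u\in\dom{A}.
\]
All these vectors lie in $E_u$. By Kakutani's theorem \cite[Theorem~2.1.3]{MN}, we may identify the complex lattice $E_u$ with a space $C(X)$, where $X$ is compact and $u$ corresponds to the constant function $1$. Then $Rg\le1$ and $Rh\le1$ on $X$, and $Rh<-K$ on $\{g>0\}$. Hence
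\[
	\re z=Rg+\sigma Rh\le1-\sigma K=-1\qquad\text{on }\{g>0\},
\]
while on all of $X$ we have
\[
	\re(\bar bz)=\sigma Rg+\modulus{b}^2Rh-\frac{\varepsilon^2}{2}
	\le\sigma+\sigma^2-\frac{\varepsilon^2}{4}\le-2\sigma .
\]
Together, these inequalities give
\[
	\re(\bar fz)=g\re z+h\re(\bar bz)\le-2\sigma(g+h).
\]
Moreover, $\modulus{f}\le g+h$, and $g+h$ is bounded on $X$. So for small $s>0$,
\[
	\modulus{z+sf}^2\le\modulus{z}^2-s(g+h)\big(4\sigma-s(g+h)\big)\le\modulus{z}^2 .
\]
Since $(1-A)z=-i\varepsilon(1-A)u+f$, Lemma~\ref{lem:dissipative}(a) shows that $\norm{z}\le\varepsilon\alpha$. Consequently $\norm{Rf}\le2\varepsilon\alpha$, and we reach the contradiction
\[
	1\le\modulus{1+b}=\modulus{\duality{\varphi}{f}}
	=\modulus{\duality{(1-A')\varphi}{Rf}}\le2\varepsilon\alpha\beta<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After replacing $A$ with $A-\omega$, we may assume that $\omega=0$. Suppose that \eqref{eq:upper} holds, and take $u,\varphi$ from Theorem~\ref{thm:smoothing}. Parts (a) and (b) of that theorem give $\Res(1,A)\preceq u\otimes\varphi$. By Theorem~\ref{thm:lower}, $\Res(1,A)$ is dominated by $u\otimes\varphi$. Using Theorem~\ref{thm:smoothing}(b) again, we see that $\Res(\mu,A)$ is dominated by $u\otimes\varphi$ for every real $\mu\in\rho(A)$.

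(a) The first claim is the case $u_0=0$, $\varphi_0=0$ of what we just proved. In this case $T=-\Res(\mu_0,A)$. Iterating Lemma~\ref{lem:reverse} shows that the spectral radius satisfies $r(T)\ge1/(4c)>0$. If $T$ is irreducible, the Krein--Rutman theorem and \cite[Theorem~V.5.2]{Schaefer} show that $\ker(r(T)-T)$ is spanned by a quasi-interior point and that $\ker(r(T)-T')$ contains a strictly positive functional. This is the spectral assumption for $\lambda_0=\mu_0+1/r(T)$.

(b) The implications ``(iv) $\Rightarrow$ (i) $\Rightarrow$ (ii)'' are immediate.

``(ii) $\Rightarrow$ (iii)'': Apply the first paragraph with $\varphi_0=\psi$ and with a large multiple $u_0$ of $v$.

``(iii) $\Rightarrow$ (iv)'': This is contained in \cite[Theorem~1.2]{AG}; here is a short argument. Normalize $\duality{\psi}{v}=1$. As $\psi$ annihilates the range of $\lambda_0-A$, the vector $v$ is not in this range. So $\lambda_0$ is a first order pole of the resolvent, with residue $P=v\otimes\psi$. The operators
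\[
	Q(\mu):=\Res(\mu,A)(\id-P)=\Res(\mu,A)-\frac{P}{\mu-\lambda_0}
\]
remain norm bounded as $\mu\to\lambda_0$, and they satisfy \eqref{eq:resolvent} in place of the resolvents. For a fixed real $\nu\in\rho(A)$, the operator $Q(\nu)$ is dominated by $P$. Lemma~\ref{lem:product} thus gives a constant $C$ such that $\pm Q(\mu)\le CP$ for all real $\mu\ne\lambda_0$ close to $\lambda_0$. This implies (iv).
\end{proof}

\begin{remark}
Compactness can be dispensed with if $\omega=\lambda_0$. More precisely, let the dissipativity and the spectral assumption hold with $\omega=\lambda_0$, let $\lambda_0$ be a pole of the resolvent, and let the uniform anti-maximum principle hold there. Then (iii) and (iv) hold.

Indeed, let $\lambda_0=0$. As above, the pole is of first order with residue $P=v\otimes\psi$. Choose $\delta>0$ such that $T:=-\Res(-\delta,A)\ge0$ and $\norm{\delta T-P}\le1/8$. Now \eqref{eq:c} holds with $c=\delta$, so Lemma~\ref{lem:reverse} gives $\norm{Tf}\le4\norm{PTf}+\frac12\norm{Tf}$ for $f\in E_+$. The dual inequality holds for $0\le f\preceq\psi$. Thus \eqref{eq:smooth1} and \eqref{eq:smooth2} hold with multiples of $\psi$ and $v$, and the rest of the proof is unchanged.
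\end{remark}

\section{Operators associated with forms}

For form operators, the kernel estimate in Theorem~\ref{thm:main} can be read off from the form domain. In this section $E$ is the $L^2$-space of a $\sigma$-finite measure. We identify $E'$ with $E$ through the bilinear pairing $\duality{f}{g}=\int fg$.

\begin{setting}\label{sett:forms}
Let $V$ be a Hilbert space which is densely and continuously embedded in $E$ and invariant under complex conjugation. Let $a:V\times V\to\bbC$ be a continuous sesquilinear form which is real on $V_\bbR:=V\cap E_\bbR$. Assume that there are $\omega\in\bbR$ and $\eta>0$ such that
\[
	\re a(w,w)+\omega\norm{w}^2\ge\eta\norm{w}_V^2\qquad(w\in V).
\]
Let $-A$ be the operator associated with $a$.
\end{setting}

Then $A$ is real and satisfies the dissipativity assumption, and both $\dom{A}$ and $\dom{A'}$ are contained in $V$. A function $0\le u\in V$ is an \emph{order unit of $V$} if $V\subseteq E_u$. By the closed graph theorem, this is equivalent to an estimate
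\begin{equation}\label{eq:unit}
	\modulus{w}\le C\norm{w}_V\,u\qquad(w\in V).
\end{equation}
So the order units are precisely the interior points of the cone $V\cap E_+$ in $V_\bbR$. They are strictly positive almost everywhere.

\begin{theorem}\label{thm:forms}
In Setting~\ref{sett:forms}, let the embedding $V\hookrightarrow E$ be compact.
\begin{enumerate}[\upshape (a)]
\item If $\Res(\mu_0,A)\le0$ for one real $\mu_0\in\rho(A)$, then $V$ has an order unit and the resolvent of $A$ is of trace class.
\item Under the spectral assumption, assertions {\upshape(i)--(iv)} of Theorem~\ref{thm:main} hold if and only if both $v$ and $\psi$ are order units of $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R:=\Res(\omega+1,A)$. For $f\in E_+$ put
\[
	N(f):=\sup\{\modulus{\duality{f}{w}}:\ w\in V_\bbR,\ \norm{w}_V\le1\}.
\]
We have $\duality{f}{w}=a(Rf,w)+(\omega+1)\duality{Rf}{w}$ for $w\in V_\bbR$. Hence there is $M>0$ such that
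\begin{equation}\label{eq:N}
	N(f)\le M\norm{Rf}_V,\qquad
	\eta\norm{Rf}_V^2\le\duality{f}{Rf}\le N(f)\norm{Rf}_V .
\end{equation}
Suppose that $R\preceq u\otimes\varphi$ for positive $u,\varphi\in V$. Then
\[
	N(f)^2\le C\duality{f}{u}\duality{f}{\varphi}\le C\duality{f}{u}\norm{\varphi}_VN(f).
\]
So $N(f)\le C\norm{\varphi}_V\duality{f}{u}$ for all $f\in E_+$, which says that $u$ is an order unit. By symmetry, so is $\varphi$. In view of Theorem~\ref{thm:main}, this proves the first claim in (a) and the necessity in (b).

Next, let $e_1,\dots,e_p$ be orthonormal in $V$. Apply \eqref{eq:unit} to their linear combinations with coefficients in a countable dense subset of $\bbC^p$. This gives $\sum_j\modulus{e_j}^2\le C^2u^2$ almost everywhere. Thus the embedding $\iota:V\to E$ is Hilbert--Schmidt whenever $V$ has an order unit. By the Lax--Milgram lemma, $R=\iota B\iota^*$ for a bounded operator $B$ on $V$, so $R$ is of trace class.

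Finally, let $v$ and $\psi$ be order units. By \eqref{eq:unit} and \eqref{eq:N},
\[
	\modulus{Rf}\le C\norm{Rf}_V\,v\le C\eta^{-1}N(f)\,v\le C'\duality{\psi}{f}\,v
\]
for $f\in E_+$. This gives (ii).
\end{proof}

At the spectral bound of a self-adjoint operator, an independent argument yields the exact range of the anti-maximum principle. It rests on the self-duality of a Lorentz cone and needs no compactness.

\begin{theorem}\label{thm:interval}
In Setting~\ref{sett:forms}, let $a$ be symmetric and let the spectral assumption hold with $\lambda_0=s(A)$. Let $\delta_*\in[0,\infty]$ be the infimum of $a(w,w)+\lambda_0$ over all $w\in V_\bbR$ with $\norm{w}=1$ for which neither $w$ nor $-w$ is an order unit of $V$. Then the following holds for real $\mu\in\rho(A)$.
\begin{enumerate}[\upshape (a)]
\item $\Res(\mu,A)\le0$ if and only if $0<\lambda_0-\mu\le\delta_*$.
\item $\Res(\mu,A)\ge0$ if $0<\mu-\lambda_0\le\delta_*$.
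\end{enumerate}
Moreover, $\delta_*>0$ if and only if $V\subseteq E_v$.
\end{theorem}

\begin{proof}
We may assume that $\lambda_0=0$, $\norm{v}=1$ and $\psi=v$.

(a) Since $\Res(\mu,A)v=v/\mu$, only numbers $\mu=-\delta<0$ need to be considered. On $V_\bbR$ define $q(w,z):=a(w,z)-\delta\duality{w}{z}$ and $q(w):=q(w,w)$. Let
\[
	W:=\{w\in V_\bbR:\duality{w}{v}=0\},\qquad
	\Gamma:=\{w\in V_\bbR:q(w)<0,\ \duality{w}{v}>0\}.
\]
The inequality $\delta\le\delta_*$ means that $w$ or $-w$ is an order unit whenever $q(w)<0$. As $\Gamma$ is open in $V_\bbR$, this is equivalent to
\begin{equation}\label{eq:cone}
	q\ge0\text{ on }W\qquad\text{and}\qquad\Gamma\subseteq E_+ .
\end{equation}
The set $\Gamma$ consists of the positive multiples of the vectors $v+z_0$ with $z_0\in W$ and $q(z_0)<\delta$. Suppose that $q\ge0$ on $W$, and let $w=\alpha v+w_0$ with $w_0\in W$. By the Cauchy--Schwarz inequality, the supremum of $q(w,v+z_0)$ over these $z_0$ equals $-\alpha\delta+\sqrt{\delta q(w_0)}$. Therefore
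\begin{equation}\label{eq:lorentz}
	q(w,z)\le0\text{ for all }z\in\Gamma
	\quad\Longleftrightarrow\quad
	\duality{w}{v}\ge0\text{ and }q(w)\le0 .
\end{equation}
The operator $T:=-\Res(-\delta,A)$ satisfies $q(Tf,z)=-\duality{f}{z}$ for $f\in E_\bbR$ and $z\in V_\bbR$.

Assume \eqref{eq:cone} and let $f\ge0$. Then $w=Tf$ satisfies the left side of \eqref{eq:lorentz}. By the right side, $Tf+\varepsilon v\in\Gamma\subseteq E_+$ for all $\varepsilon>0$. So $T\ge0$.

Conversely, let $T\ge0$. For real $f\in E_v$, positivity gives $(Tf)^2\le Tv\cdot T(f^2/v)$. Integrating and using $Tv=v/\delta$, we obtain $\norm{T}\le1/\delta$. So $A$ has no spectrum in $(-2\delta,0)$, and the spectral theorem shows that $q\ge0$ on $W$. For $f\ge0$ we have $q(Tf)=-\duality{f}{Tf}\le0$, so $w=Tf$ satisfies the right side of \eqref{eq:lorentz}. Hence $\duality{f}{z}\ge0$ for all $z\in\Gamma$, and \eqref{eq:cone} follows.

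(b) By continuity it suffices to treat $\mu=\delta\in(0,\delta_*)$. By definition of $\delta_*$, the part of $-A$ in the orthogonal complement of $v$ is bounded below by $\delta_*$. Hence $-\delta\in\rho(A)$, and the operators $Q_\pm:=\Res(\pm\delta,A)(\id-v\otimes v)$ satisfy
\[
	0\le\duality{f}{Q_+f}\le\duality{f}{Q_-f}\le\delta^{-1}\duality{f}{v}^2\qquad(f\in E_+).
\]
Here the first two inequalities hold for all real $f$ by the spectral theorem, and the last one follows from (a). The Cauchy--Schwarz inequality gives $\modulus{\duality{g}{Q_+f}}\le\delta^{-1}\duality{f}{v}\duality{g}{v}$ for $f,g\in E_+$. Thus $\Res(\delta,A)=\delta^{-1}v\otimes v+Q_+\ge0$.

Finally, if $\delta_*>0$, then $v$ is an order unit because $a(v,v)=0$. Conversely, if $v$ is an order unit, then $V\hookrightarrow E$ is Hilbert--Schmidt, as we saw above. So Theorem~\ref{thm:forms}(b) and part~(a) give $\delta_*>0$.
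\end{proof}

For the Neumann Laplacian on $(0,1)$, the infimum runs over the functions in $H^1(0,1)$ that have a zero in $[0,1]$. This gives the value $\delta_*=\pi^2/4$ from \cite{CP}.

\section{Examples and applications}

\subsection{Elliptic operators on arbitrary open sets}

Let $\Omega\subseteq\bbR^n$ be non-empty, bounded and open, and let $m\ge1$. We call $A$ a \emph{variational operator of order $2m$} if it arises from Setting~\ref{sett:forms} with $E=L^2(\Omega)$ and a closed subspace $H^m_0(\Omega)\subseteq V\subseteq H^m(\Omega)$ that embeds compactly into $E$. The standard example is
\[
	a(w,z)=\sum_{\modulus{\alpha},\modulus{\beta}\le m}\int_\Omega a_{\alpha\beta}\,\partial^\alpha w\,\overline{\partial^\beta z}\;\mathrm{d}x,
\]
with real coefficients $a_{\alpha\beta}\in L^\infty(\Omega)$ for which G\aa rding's inequality holds on $V$. Boundary terms and non-local terms are allowed as well.

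\begin{theorem}\label{thm:rough}
Let $A$ be a variational operator of order $2m$. If $V=H_0^m(\Omega)$, or if $n\ge2m$, then there is no real $\mu\in\rho(A)$ with $\Res(\mu,A)\le0$.
\end{theorem}

We need the following form of the sharpness of Sobolev's embedding.

\begin{lemma}\label{lem:sobolev}
Let $X$ be a non-empty open subset of $\bbR^p$ or a closed smooth manifold of dimension $p\ge1$, and let $s>0$. Suppose that a measurable function $g:X\to[0,\infty)$ satisfies $\modulus{w}\le\norm{w}_{H^s}\,g$ almost everywhere, for each $w\in C_c^\infty(X)$. Then $s>p/2$.
\end{lemma}

\begin{proof}
The space of test functions supported in a fixed closed coordinate ball is separable. So there is an interior point $x$ of this ball at which the inequality holds for a dense set of such functions, and hence for all of them. Thus the Dirac measure at $x$ belongs to $H^{-s}$, which means that $s>p/2$.
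\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
If such a $\mu$ exists, then $V$ has an order unit $u$ by Theorem~\ref{thm:forms}(a). From \eqref{eq:unit} and Lemma~\ref{lem:sobolev} we get $n<2m$. Moreover, every $w\in V_\bbR$ close to $u$ satisfies $w\ge u/2>0$ almost everywhere. So $C_c^\infty(\Omega)$ is not dense in $V$.
\end{proof}

The last argument applies whenever $V$ embeds compactly into $L^2$ and the functions that vanish on some set of positive measure are dense in $V$. It therefore also rules out the uniform anti-maximum principle for restricted fractional Laplacians of every order on bounded sets, and for all positive powers of the harmonic oscillator.

\subsection{General boundary conditions}

Now let $\Omega$ be a bounded domain with $C^\infty$-boundary, and put $d(x):=\dist(x,\partial\Omega)$. Let $\gamma_j$ be the trace of the $j$-th derivative along the inner normal. Fix a possibly empty set $J\subseteq\{0,\dots,m-1\}$ and consider
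\begin{equation}\label{eq:V}
	V:=\Big\{w\in H^m(\Omega):\ \gamma_jw+\sum_{i<j}b_{ji}\gamma_iw=0\text{ for all }j\in J\Big\}.
\end{equation}
Here $b_{ji}$ is a differential operator on $\partial\Omega$ of order at most $j-i$ with real smooth coefficients. This is the general normal system of essential boundary conditions. The natural boundary conditions are determined by the form and are not restricted. Let
\[
	k:=\min\big(\{0,\dots,m\}\setminus J\big).
\]
Then $\gamma_0w=\dots=\gamma_{k-1}w=0$ for all $w\in V$.

\begin{theorem}\label{thm:smooth}
Let $A$ be a variational operator of order $2m$ with form domain \eqref{eq:V}.
\begin{enumerate}[\upshape (a)]
\item If $n\ge2(m-k)$, then there is no real $\mu\in\rho(A)$ with $\Res(\mu,A)\le0$.
\item Let $n<2(m-k)$ and let the spectral assumption hold. Then the uniform anti-maximum principle holds at $\lambda_0$ if and only if $v\succeq d^k$ and $\psi\succeq d^k$. In this case, for all small $\delta>0$,
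\[
	\Res(\lambda_0-\delta,A)\preceq-d^k\otimes d^k
	\qquad\text{and}\qquad
	\Res(\lambda_0+\delta,A)\succeq d^k\otimes d^k .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By the trace theorem \cite[Chapter~1, Theorems~8.3 and~11.5]{LM}, the map $(\gamma_0,\dots,\gamma_{m-1})$ sends $H^m(\Omega)$ onto $\prod_{j<m}H^{m-j-1/2}(\partial\Omega)$ and has kernel $H_0^m(\Omega)$. The case $k=m$ is thus covered by Theorem~\ref{thm:rough}. So let $k<m$ and put $s:=m-k-1/2$.

The map $\gamma_k:V\to H^s(\partial\Omega)$ is surjective. Indeed, let $g_k\in H^s(\partial\Omega)$ be given. Put $g_j:=0$ for $j\notin J\cup\{k\}$, and recursively $g_j:=-\sum_{i<j}b_{ji}g_i$ for $j\in J$. Then $g_j\in H^{m-j-1/2}(\partial\Omega)$ for all $j$, and any function in $H^m(\Omega)$ with these traces lies in $V$.

The map $\gamma_k$ is also positive on $V$. To see this, use boundary normal coordinates, in which each $w\in V$ belongs to
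\[
	H^m\big((0,t_0);L^2(\partial\Omega)\big)\subseteq C^{m-1}\big([0,t_0];L^2(\partial\Omega)\big).
\]
By Taylor's formula, $\gamma_kw$ is the limit of $k!\,t^{-k}w(\cdot,t)$ in $L^2(\partial\Omega)$ as $t\downarrow0$.

(a) Suppose that some resolvent is negative. Then $V$ has an order unit $u$ by Theorem~\ref{thm:forms}(a). By the two properties of $\gamma_k$, the function $\gamma_ku$ is an order unit of $H^s(\partial\Omega)$. If $n\ge2$, Lemma~\ref{lem:sobolev} gives $s>(n-1)/2$, that is, $n<2(m-k)$. If $n=1$, this inequality holds because $k<m$.

(b) By Theorem~\ref{thm:forms}(b), it suffices to show that $V\subseteq E_{d^k}$ and that $V$ contains a function $w\succeq d^k$. For then the order units of $V$ are exactly those $u\in V_\bbR$ that satisfy $u\succeq d^k$.

Since $n<2(m-k)$, we have $H^m(\Omega)\subseteq C^k(\overline\Omega)$. Taylor's formula along the normals gives $V\subseteq E_{d^k}$. Now choose $w\in V_\bbR$ with $\gamma_kw=1$. Then $w\ge d^k/(2\,k!)$ near the boundary. After adding a suitable positive test function, we have $w\succeq d^k$ on $\Omega$.
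\end{proof}

For fourth-order operators, the theorem confines the uniform anti-maximum principle to $n\le3$ for free edges and to $n=1$ for hinged edges, and it excludes clamped edges altogether. This holds regardless of the coefficients.

As another case, let $L$ be the Dirichlet realization of $(-\Delta)^\ell$ and let $A=-L^r$ for an integer $r\ge1$. By elliptic regularity, the form domain $\dom{L^{r/2}}$ consists of those $w\in H^{\ell r}(\Omega)$ with $\gamma_j\Delta^{\ell i}w=0$ whenever $j<\ell$ and $j+2\ell i<\ell r$. So $m=\ell r$ and $k=\ell$, and the condition on the dimension reads $n<2\ell(r-1)$. This is the bound of Grunau and Sweers \cite{GS}. We now see that it is necessary on every smooth domain, including those on which the Green function of $L$ changes sign.

\subsection{Three counterexamples}

The first two examples show that the assumptions of Theorem~\ref{thm:main} are needed.

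\begin{example}\label{ex:analytic}
\emph{There is a real generator of an analytic semigroup on $L^2(0,1)$ which satisfies the compactness assumption, the spectral assumption and the strong uniform anti-maximum principle, but none of whose resolvents at real points is positive.}

Let $\Delta$ be the Neumann Laplacian and $R_0:=\Res(1,\Delta)$. The kernel of $R_0$ takes values in $(0,\coth1]$, and $\coth1<2$. Let $K$ be the integral operator with the positive, unbounded kernel
\[
	\kappa(x,y):=\log\frac{2}{\sqrt{x}+\sin^2(\pi y)} .
\]
Dropping either summand in the denominator shows that $K$ and $K'$ map $L^2$ into $L^\infty$. Moreover, $\partial_y\kappa$ vanishes at $y=0$ and $y=1$, and
\[
	\modulus{\partial_y^2\kappa}\le\frac{6\pi^2}{\sqrt{x}+\sin^2(\pi y)}\in L^2\big((0,1)^2\big).
\]
Integration by parts gives $K=HR_0$, where $H$ is the Hilbert--Schmidt operator with kernel $\kappa-\partial_y^2\kappa$. Since $\id-2\,\one\otimes\one$ is unitary, $S:=\id-2\,\one\otimes\one-\varepsilon H$ is invertible for small $\varepsilon>0$. Define $A$ by $1-A:=(1-\Delta)S^{-1}$.

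The operator $1-A$ is similar to $S^{-1}(1-\Delta)$, which is a relatively compact perturbation of $1-\Delta$. So $A$ generates an analytic semigroup \cite[Corollary~III.2.17]{EN}. The compact operator
\[
	T:=-\Res(1,A)=-SR_0=2\,\one\otimes\one-R_0+\varepsilon K
\]
satisfies $T\succeq\one\otimes\one$, and both $T$ and $T'$ map into $L^\infty$. Hence the spectral assumption holds for $\lambda_0=1+1/r(T)$, with $v$ and $\psi$ comparable to $\one$. For $\mu\in[1,\lambda_0)$ we have
\[
	\Res(\mu,A)=-\sum_{j\ge0}(\mu-1)^jT^{j+1}\preceq-\one\otimes\one .
\]
On the other hand, Lemma~\ref{lem:product} and \eqref{eq:resolvent} show that $\Res(\mu,A)+T$ has a bounded kernel for every real $\mu\in\rho(A)$. So the kernel of $\Res(\mu,A)$ is never essentially bounded below.
\end{example}

\begin{example}\label{ex:noncompact}
\emph{Compactness cannot be omitted, even for self-adjoint operators.}

On $L^2(-1,1)$ let $(Uf)(x):=f(-x)$, $P:=\frac12\one\otimes\one$ and $A:=U-\frac12P$. The spectral assumption holds with $\lambda_0=\frac12$ and $v=\psi=\one$. We have $\Res(0,A)=-(U+P)$, so the Neumann series gives $\Res(\mu,A)\preceq-\one\otimes\one$ for $\mu\in[0,\frac12)$. For $\mu\in(\frac12,1)$, the resolvent is the sum of $(\mu+U)/(\mu^2-1)$ and a multiple of $P$. Testing with indicator functions of short intervals shows that it is not positive.
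\end{example}

The last example concerns the question at the end of \cite[Section~4]{AG}.

\begin{example}\label{ex:lower}
\emph{Lower estimates need not extend to the right, even for negative definite self-adjoint operators with compact resolvent.}

Let $G:=(1-\Delta)^{-1}$ on $L^2(\bbT^4)$. Let $C$ be the cyclic shift on $\bbC^4$ and $M:=\id+\frac14(C+C^{-1})$. The eigenvalues of $M$ are $\frac32,1,\frac12,1$. On $L^2(\bbT^4;\bbC^4)$, where $G$ acts componentwise, put $A:=-(GM)^{-1}$. Then $s(A)=-\frac23$ is a simple eigenvalue with constant eigenvector $\one$, and $\dom{A^2}\subseteq L^\infty$. So $A$ satisfies both assumptions of \cite[Setting~1.1]{AG}. Moreover, $\Res(0,A)=GM\ge0$.

For $\mu>0$ we have $\Res(\mu,A)=F(GM)$ with $F(t):=t/(1+\mu t)$. The block of this operator which couples the first and the third component is
\[
	B:=\tfrac14\big(F(\tfrac32G)-2F(G)+F(\tfrac12G)\big).
\]
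The Fourier symbol of $B$ is negative because $F$ is strictly concave. At high frequencies it is asymptotic to $-\mu/8$ times the symbol of $G^2$, so it is not summable over $\bbZ^4$. Hence $\duality{f_j}{Bf_j}\to-\infty$ for the Fej\'er kernels $f_j$, which are positive and have integral $1$. Thus $\Res(\mu,A)\succeq-\one\otimes\one$ fails for every $\mu>0$.

Passing to $-A$ shows that, without the dissipativity assumption, upper estimates need not extend to the left.
\end{example}

\end{document}
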